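\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Siegel Discs and the Regularity of Rough Positive Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the invariant positive currents of $K3$ automorphisms of positive entropy. We first show that the complement of a Siegel disc always has positive Lebesgue measure, answering a question of Filip and Tosatti. We then compute the optimal H\"older exponent of the potentials of these currents, which is always less than $2$. On an explicit family of projective $K3$ surfaces it takes every value in an interval $(0,\gamma_0]$ with $\gamma_0>1$. In particular the potentials can be continuously differentiable, which never happens for Kummer examples.
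\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a $K3$ surface and $T$ a \emph{hyperbolic} automorphism of $X$, which means that $T^*$ has an eigenvalue $\lambda>1$ on $H^{1,1}(X,\mathbb{R})$. Cantat \cite{Can} constructed closed positive currents $\eta_\pm$ with $T^*\eta_\pm=\lambda^{\pm1}\eta_\pm$, and showed that each is the only closed positive current in its class. Their local potentials are H\"older continuous \cite{DS}, and $\mu=\eta_+\wedge\eta_-$ is the measure of maximal entropy $\log\lambda$.

Filip and Tosatti \cite{FT} used these currents to exhibit nef classes with no smooth semipositive representative. They did so in two ways:
\begin{itemize}
\item[(1)] The currents vanish on a Siegel disc, and such discs exist by McMullen \cite{McM}.
\item[(2)] The measure $\mu$ is singular unless $T$ is a Kummer example, by Cantat--Dupont \cite{CD} (see \cite{FT2} for non-projective $X$).
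\end{itemize}
Much has been learned since. The base-point-free conjecture of \cite{FT} was proved by Hacon--Xie \cite{HX}, and non-rigid irrational nef classes were found by Fu--Ouyang \cite{FO}. On projective $K3$ surfaces there are canonical currents with gaps in their support \cite{FT3}, and hyperbolic automorphisms with nonempty Fatou set \cite{Cao}. Here we return to (1) and (2), and ask how large a Siegel disc can be and how rough the currents are.

As in \cite{McM,FT}, a \emph{Siegel disc} is an open set $U\subset X$ with a biholomorphism $\vp:\D^2\to U$ from the unit polydisc such that $T\circ\vp=\vp\circ R$, where $R(z,w)=(\lambda_1z,\lambda_2w)$ is a rotation with dense orbits on $S^1\times S^1$. In \cite[Section 3]{FT} it is shown that $X\backslash U$ is not pluripolar, and the question is raised whether it must have positive Lebesgue measure. Our first result answers this.

\begin{theorem}\label{siegel}
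If $U$ is a Siegel disc of a hyperbolic automorphism of a $K3$ surface $X$, then $X\backslash U$ has positive Lebesgue measure.
\end{theorem}

This is immediate if $U$ is smaller than the Fatou component that contains it. The content of the theorem is the case when $U$ cannot be enlarged, and then $\vp$ need not extend continuously to the boundary. We show that the two flat faces of the polydisc nevertheless give rise to walls in $X$. If $U$ had full measure, it would also fill the outer side of these walls. A volume count shows that it would do so by gluing faces to faces, and the rotation forbids this.

Turning to (2), define
\[
\chi(T)=\lim_{n\to\infty}\frac1n\log\sup_X\norm{DT^n},\qquad \gamma(T)=\frac{\log\lambda}{\chi(T)}.
\]
We will see that $\chi(T)$ is the supremum of the Lyapunov exponents of the saddle periodic points. We write $C^\gamma$ for $C^{0,\gamma}$ if $0<\gamma\leq1$, and for $C^{1,\gamma-1}$ if $1<\gamma\leq2$.

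\begin{theorem}\label{exponent}
Let $T$ be a hyperbolic automorphism of a $K3$ surface.
\begin{itemize}
\item[(a)] The potentials of $\eta_\pm$ are $C^\gamma$ for every $\gamma<\gamma(T)$, and for no $\gamma>\gamma(T)$.
\item[(b)] If $T$ has no periodic curves and $\gamma>\gamma(T)$, then they are not $C^\gamma$ near any point of the support of the current.
\item[(c)] We always have $\gamma(T)<2$, and $\gamma(T)\leq1$ if $T$ is a Kummer example.
\end{itemize}
\end{theorem}

The currents of a Kummer example are smooth on the orbifold, but by (c) their potentials on $X$ are no better than Lipschitz. One might expect all other automorphisms to be rougher still. This is false. Consider the surfaces in $\PP^1\times\PP^1\times\PP^1$ defined by
\begin{equation}\label{family}
F:=x^2y^2z^2+x^2+y^2+z^2+A(1+x^2y^2+y^2z^2+z^2x^2)+Bxyz=0,
\end{equation}
with the map $T(x,y,z)=(y,z,x')$, where $x'$ is the second root of $F(\cdot,y,z)$.

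\begin{theorem}\label{example}
There is $\gamma_0>1$ such that for every $\gamma\in(0,\gamma_0]$ there is a smooth surface \eqref{family} on which $T$ is an automorphism with $\lambda=(3+\sqrt5)/2$ and $\gamma(T)=\gamma$. In particular there are hyperbolic $K3$ automorphisms for which $\eta_\pm$ have $C^{1,\alpha}$ potentials for some $\alpha>0$.
\end{theorem}

The closest precedent for Theorem \ref{exponent} (a) is the formula of Damanik--Gorodetski--Yessen \cite{DGY} for the H\"older exponent of the density of states of the Fibonacci Hamiltonian. The family \eqref{family} is a compact analog of the cubic surfaces in their work, and the use of a cycle of period two which emerges from a node is taken from that setting. The series in the first half of (a) is the standard one \cite{Can,DS}. Lemma \ref{brody} is due in essence to Dinh--Sibony and Moncet, see \cite{Can2}.

We fall short of two stronger statements. The Fatou component containing a Siegel disc need not be a polydisc, and we do not prove that its complement has positive measure in general. Also, we do not determine the supremum of $\gamma(T)$ over all $K3$ automorphisms, beyond showing that it lies in $(1,2]$.

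\section{Vanishing positive currents}
In this section we prove Theorem \ref{siegel}. The letters $c,C$ denote positive constants which may change from line to line.

\medskip
\noindent\textbf{A bounded potential.}
The class $[\eta_+]+[\eta_-]$ is nef and big. By \cite[Theorem 1.3]{FT} it equals $[\pi^*\beta]$, where $\pi:X\to Y$ is a bimeromorphic morphism onto a normal surface with a K\"ahler form $\beta$. The map $\pi$ contracts the union $N$ of the periodic curves, which is a finite union of trees of smooth rational curves. We identify $X\backslash N$ with its image in $Y$. Write
\[
\pi^*\beta=\eta_++\eta_-+dd^c\rho .
\]
The function $\rho$ is continuous. It is harmonic, hence constant, on each curve of $N$, so we view it as a function on $Y$.

\begin{lemma}\label{brody}
Every nonconstant entire curve on which $\eta_++\eta_-$ vanishes is contained in $N$. There is $C$ such that every holomorphic disc $\sigma:\D\to X$ on which $\eta_++\eta_-$ vanishes satisfies $|(\pi\circ\sigma)'(0)|_\beta\leq C$.
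\end{lemma}
\begin{proof}
If $\tau:\C\to Y$ is holomorphic and $\tau^*\beta=dd^c(\rho\circ\tau)$, then $\rho\circ\tau$ is bounded and subharmonic. It is therefore constant, and so is $\tau$. This proves the first claim. If the second one failed, Brody's lemma would produce a nonconstant $\tau$, which satisfies the same equation because $\rho$ is continuous.
\end{proof}

Now let $\vp:\D^2\to U$ be a Siegel disc, and put
\[
\Phi=\pi\circ\vp,\qquad \delta_1=1-|z|,\qquad\delta_2=1-|w|,\qquad v=\delta_1\delta_2.
\]
Let $\Omega$ be a holomorphic symplectic form on $X$. The coefficient of $\vp^*\Omega$ has no zeros and its modulus is $R$-invariant, so it is constant. We normalize $\vp^*\Omega=dz\wedge dw$.

The currents $\eta_\pm$ vanish on $U$ by \cite[Theorem 11.2]{McM}. Thus $\Phi^*\beta=dd^c(\rho\circ\Phi)$, and Lemma \ref{brody} gives
\begin{equation}\label{normal}
\delta_1|\de_z\Phi|+\delta_2|\de_w\Phi|\leq C.
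\end{equation}
Locally $\beta$ is the restriction of a smooth K\"ahler form on $\C^m$, so its curvature is bounded above. Hence for a large constant $A_0$,
\begin{equation}\label{psh}
\log|\de_z\Phi|^2+A_0\,\rho\circ\Phi\quad\text{and}\quad\log|\de_w\Phi|^2+A_0\,\rho\circ\Phi\quad\text{are psh.}
\end{equation}

\medskip
\noindent\textbf{Boundary values.}
If $f$ is a smooth function on $Y$, then $(C\rho+f)\circ\Phi$ and $\rho\circ\Phi$ are bounded and psh. Bounded subharmonic functions have radial limits almost everywhere, by Littlewood's theorem \cite[Chapter IV]{Ts}. So for each $w$ the map $\Phi(\cdot,w)$ has radial limits almost everywhere. We apply this to a countable dense set of $w$ and use \eqref{normal}. For almost every $\zeta\in\de\D$, the maps $\Phi(z,\cdot)$ then converge locally uniformly to a holomorphic disc $\Phi^*(\zeta,\cdot)$ as $z\to\zeta$ radially.

The convergence is in fact nontangential. Indeed, precompose $\Phi$ with automorphisms of the $z$-disc which push towards $\zeta$ along the diameter. Any limit of the resulting maps is independent of $z$ on a segment, hence everywhere.

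The disc $\Phi^*(\zeta,\cdot)$ is nonconstant for almost every $\zeta$. Indeed, for generic $w$ the second function in \eqref{psh} is subharmonic in $z$, bounded above and not identically $-\infty$, so by Fatou's lemma its radial limits are finite almost everywhere.

Call $p=(\zeta,w)\in\de\D\times\D$ \emph{regular} if this limit disc exists, $\Phi^*(p)\notin\pi(N)$ and $\de_w\Phi^*(p)\neq0$. Define regular points of $\D\times\de\D$ symmetrically. The regular points form an $R$-invariant Borel set of full measure in the union $\Sigma$ of the two faces, and on it $\Phi^*\circ R=T\circ\Phi^*$. Since $\vp$ is a homeomorphism onto $U$, a boundary value in $X\backslash N$ never lies in $U$.

Let $p=(\zeta,w)$ be regular. Choose coordinates $(x,y)$ near $\Phi^*(p)$ with $\Omega=dx\wedge dy$ and $\de_w(y\circ\Phi^*)(p)\neq0$. For $z$ close to $\zeta$ in a nontangential cone, the disc $\Phi(z,\cdot)$ is, near $w$, a graph $x=H(z,y)$. From $dx\wedge dy=dz\wedge dw$ we get
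\begin{equation}\label{jac}
\de_zH=\de w/\de y,
\end{equation}
and the right side has a nonzero limit as $z\to\zeta$. So in every such cone, uniformly in $y$,
\[
H(z,y)=H(\zeta,y)+\de_zH(\zeta,y)(z-\zeta)+o(|z-\zeta|).
\]
By Rouch\'e's theorem, the image under $\vp$ of any neighborhood of $p$ has lower Lebesgue density at least $1/2$ at $\Phi^*(p)$. Since $\vp$ is injective, at most two regular points can have the same boundary value. If two do, we call them \emph{partners}.

\begin{lemma}\label{partner}
Almost every regular point has no partner.
\end{lemma}
\begin{proof}
Suppose that a set of positive measure of points of $\de\D\times\D$ have a partner $\iota(p)$. The map $\iota$ is measurable and commutes with $R$, and $R$ is ergodic on each torus $\{|\zeta|=1,|w|=s\}$, $s>0$. So for some $s$ there are constants $c_1,c_2$ such that $\iota(\zeta,w)=(c_1\zeta,c_2w)$ almost everywhere on this torus. Fix $w$ for which this holds for almost every $\zeta$.

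We use the Lusin--Privalov theorem \cite[Chapter 6]{Pom}: two holomorphic maps on $\D$ with the same nontangential limits on a set of positive measure coincide. It holds for maps to $Y$, since by Egorov's theorem one can pass to a union of cones on which both maps take values in one chart.

If $|c_1|=1$, we obtain $\Phi(z,w)=\Phi(c_1z,c_2w)$ for all $z$. Then $c_1=c_2=1$ by injectivity, although $\iota(p)\neq p$. If $|c_1|<1$, then $|c_2w|=1$ and we obtain $\Phi(z,w)=\Phi^*(c_1z,c_2w)$ for all $z$. For generic $z$ the left side lies in $U\backslash N$, and the right side cannot.
\end{proof}

We also need a Littlewood--Paley estimate. Let $K(p,L)\subset\D^2$ be the Kobayashi ball with center $p$ and radius $L$, and let $a(p)$ be the diameter of $\Phi(K(p,L))$.

\begin{lemma}\label{LP}
For fixed $L$ there is a bounded function $\ve(\kappa)$, tending to $0$ with $\kappa$, such that for all small $\kappa$ and all $M\geq1$,
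\[
\int_{\{\delta_1,\delta_2\leq\kappa\}}\frac{a^2}{\max(v,e^{-M})}\leq\ve(\kappa)M.
\]
\end{lemma}
\begin{proof}
By \eqref{psh} and the submean inequality, $a(p)^2$ is at most $C$ times the average over $K(p,L+1)$ of $\delta_1^2|\de_z\Phi|^2+\delta_2^2|\de_w\Phi|^2$. On this ball each $\delta_i$ is comparable to its value at $p$. By Fubini's theorem and symmetry, it suffices to prove the estimate with $\delta_1^2|\de_z\Phi|^2$ in place of $a^2$, and $C\kappa$ in place of $\kappa$.

Let $m(r_1,r_2)$ be the mean of $\rho\circ\Phi$ over the torus with radii $r_1,r_2$. It is bounded and increasing in each variable. If $s\geq1-\kappa$, Jensen's formula shows that the mean over $|w|=s$ of $\int_{\{\delta_1\leq\kappa\}}\delta_1|\de_z\Phi|^2\,dA(z)$ is at most
\[
C\bigl(\sup m-m(1-\kappa,1-\kappa)\bigr),
\]
which tends to $0$ with $\kappa$. To conclude, note that
\[
\frac{\delta_1^2}{\max(v,e^{-M})}\leq\frac{\delta_1}{\max(\delta_2,e^{-M})},\qquad\int_0^1\frac{d\delta_2}{\max(\delta_2,e^{-M})}=1+M.\qedhere
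\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{siegel}]
We assume that $X\backslash U$ has measure zero, and contradict Lemma \ref{partner}.

\smallskip
\noindent\emph{Step 1: a wall and its outer side.}
Let $\Gamma_\zeta=\{z:|z-\zeta|<t,\ |\arg(1-z/\zeta)|<\pi/3\}$. By the theorems of Egorov and Lusin, there is a compact subset of $\de\D$ of positive measure over which $\Phi(z,\cdot)\to\Phi^*(\zeta,\cdot)$ uniformly in these cones, and the limit depends continuously on $\zeta$. Choose a regular point $(\zeta_0,w_0)$ with $\zeta_0$ a density point of this set. Choose coordinates $(x,y)$ centered at its boundary value, with $\Omega=dx\wedge dy$, in which the limit disc is $\{x=0\}$ and $\de y/\de w=1$ at the origin.

Shrinking everything, we find a chart $\mathcal{C}=\{|x|,|y|<4\varrho\}\subset X\backslash N$, a disc $\Delta\Subset\D$ around $w_0$, a number $t$ and a compact set $E\subset\de\D$ of positive measure, with the following properties. Let $\mathcal{S}=E\cup\bigcup_{\zeta\in E}\Gamma_\zeta$. For $z\in\mathcal{S}$ the map $y\circ\Phi(z,\cdot)$ is univalent on $\Delta$, and the part of $\Phi(z,\Delta)$ over $|y|<4\varrho$ is a graph $x=H(z,y)$ with $|H|<\varrho/2$. (For $z\in E$ read $\Phi^*$ for $\Phi$.) Moreover
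\begin{equation}\label{linear}
|H(z,y)-H(\zeta,y)-(z-\zeta)|\leq10^{-2}|z-\zeta|\qquad(z\in\mathcal{S},\ \zeta\in E).
\end{equation}
For \eqref{linear}, note that $\de_zH$ is as close to $1$ as we wish by \eqref{jac}, and that $z$ and $\zeta$ are joined in $\mathcal{S}$ by a path of length at most $C|z-\zeta|$.

Let $P$ be the set of $(\zeta,w)\in E\times\Delta$ whose boundary value has $|y|\leq\varrho$. It is compact and consists of regular points, and $\Phi^*(P)$ is compact. For $\zeta\in E$ put $\xi_\zeta=x-H(\zeta,y)$, a holomorphic function on $\mathcal{C}$ which has no zeros in $U$.

For small $r$, let $E_r$ be a maximal $r$-separated subset of $E$, and set
\[
O_r=\bigcup_{\zeta\in E_r}\{|y|<\varrho,\ |\xi_\zeta-r\zeta|<r/4\}.
\]
The union is disjoint by \eqref{linear}, so the volume of $O_r$ is comparable to $r$. The set $O_r$ meets none of the graphs $x=H(z,y)$ with $z\in\mathcal{S}$, since \eqref{linear} would force $|z-(1+r)\zeta|<r$, and hence $|z|>1$.

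Let $\nu_r$ be $r^{-1}$ times Lebesgue measure on $\vp^{-1}(O_r)$. By our assumption, its mass lies between two positive constants. Fix a small $r_1$, and let $\nu\neq0$ be a weak limit on $\overline{\D}{}^2$, along a sequence $M\to\infty$, of the measures
\[
\overline\nu_M=\frac1M\int_{e^{-M}}^{r_1}\nu_r\,\frac{dr}{r}.
\]

\smallskip
\noindent\emph{Step 2: two estimates near the wall.}
Let $\mathcal{C}'=\{|x|,|y|<2\varrho\}$ and $\zeta\in E$. We first claim that
\begin{equation}\label{small}
\Phi(p)\in\mathcal{C}',\quad|\xi_\zeta(\Phi(p))|\leq r\quad\Longrightarrow\quad v(p)\leq Cr.
\end{equation}
We may assume that $r$ is small. By \eqref{normal}, $\Phi$ maps a ball $K(p,\ell)$ of fixed radius into $\mathcal{C}$. By \eqref{linear} and Rouch\'e's theorem, the tube $\{|\xi_\zeta+r\zeta|<r/4\}$ lies in the image of $\{\delta_1\leq2r\}$. If $\Phi(K(p,\ell))$ meets this tube, then $\delta_1(p)\leq Cr$ by injectivity, and we are done. Otherwise $(\xi_\zeta\circ\Phi/r+\zeta)^{-1}$ is bounded on $K(p,\ell)$. By Cauchy's estimate, the derivatives of $\xi_\zeta\circ\Phi$ at $p$ along $\delta_1\de_z$ and $\delta_2\de_w$ are then $O(r)$, while those of $y\circ\Phi$ are $O(1)$. Since $\Phi^*(d\xi_\zeta\wedge dy)=dz\wedge dw$, we get \eqref{small}.

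For $p$ close to $\de\D\times\de\D$, let $p^+$ be the point whose coordinates have the same arguments, with both $\delta_i$ multiplied by $16$. We next claim that there are $L$ and $c_0$ such that $p^+\in K(p,L)$ and
\begin{equation}\label{growth}
|\xi_\zeta(\Phi(p^+))|\leq2^7|\xi_\zeta(\Phi(p))|,
\end{equation}
whenever $\Phi(K(p,L))\subset\mathcal{C}$ and the three numbers $\delta_1(p)$, $\delta_2(p)$, $|\xi_\zeta(\Phi(p))|$ are at most $c_0$.

If $c_0$ is small in terms of $L$, the ball $K(p,L)$ is disjoint from $\D\times\Delta$. By \eqref{linear}, Rouch\'e's theorem and injectivity, $\xi_\zeta\circ\Phi$ then omits the sector $\{|\arg(-\xi/\zeta)|<\pi/4,\ |\xi|<t/2\}$ on this ball. Suppose that \eqref{growth} fails along a sequence with $L\to\infty$ and $c_0\to0$ in this way. Move $p$ to the origin by an automorphism of $\D^2$, and divide $\xi_\zeta\circ\Phi$ by its modulus there. By Montel's theorem, a subsequence converges to a holomorphic function on $\D^2$ with values in a closed sector of opening $3\pi/2$. Its power $2/3$ takes values in a half-plane. By the Schwarz lemma, the modulus of that power grows by a factor at most $16$ from the origin to the limit of the points $p^+$. So the modulus of the function grows by at most $16^{3/2}=2^6$, a contradiction.

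\smallskip
\noindent\emph{Step 3: $\nu$ does not charge $\de\D\times\de\D$.}
The reason is that $v(p^+)=2^8v(p)$, which beats the rate in \eqref{growth}.

Fix $c_1$ such that the $c_1$-neighborhood of $\{|x|,|y|\leq\varrho\}$ lies in $\mathcal{C}'$, and let $\kappa<c_0$. Take $p\in\vp^{-1}(O_r)$ with $\delta_1,\delta_2<\kappa$, and $\zeta\in E$ with $|\xi_\zeta(\Phi(p))|\leq2r$. Put $p_0=p$ and $p_{i+1}=p_i^+$, and stop at the first index $s$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\max(\delta_1(p_s),\delta_2(p_s))>c_0$;
\item[(ii)] $2^{7s+1}r>c_0$;
\item[(iii)] $a(p_0)+\dots+a(p_s)>c_1$.
\end{itemize}
We can apply \eqref{growth} at $p_0,\dots,p_{s-1}$ and then \eqref{small} at $p_s$. This gives $2^{8s}v(p)\leq C2^{7s}r$, that is,
\begin{equation}\label{gain}
v(p)\leq C2^{-s}r.
\end{equation}

In case (i), say with $\delta_2\geq\delta_1$, we have $2^{-s}\leq C\delta_2^{1/4}$, and so $\delta_1\leq Cr\delta_2^{-3/4}$. These points have total volume at most $Cr\kappa^{1/4}$.

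In case (ii) we have $v(p)\leq Cr^{8/7}$. These points have total volume $o(r)$.

If (iii) holds and (i) does not, then $a(p_i)\geq c(i+1)^{-2}$ for some $i\leq s$. Also $v(p_i)\leq C2^{7i}r$ by \eqref{gain}, and $\delta_1(p_i),\delta_2(p_i)\leq\kappa_i:=\min(16^i\kappa,c_0)$. The map $p\mapsto p_i$ multiplies volume by at least $c\,2^{8i}$. By Chebyshev's inequality, these points have total volume at most
\[
C\sum_{i\geq0}2^{-8i}(i+1)^4\int_{\{v\leq C2^{7i}r,\ \delta_1,\delta_2\leq\kappa_i\}}a^2.
\]
Integrate this against $M^{-1}r^{-2}dr$ over $[e^{-M},r_1]$. By Lemma \ref{LP}, the result is at most
\[
\frac CM\sum_{i\geq0}2^{-i}(i+1)^4\int_{\{\delta_1,\delta_2\leq\kappa_i\}}\frac{a^2}{\max(v,e^{-M})}\leq C\sum_{i\geq0}2^{-i}(i+1)^4\ve(\kappa_i).
\]
Adding up the three cases and letting $M\to\infty$,
\[
\nu(\{\delta_1,\delta_2<\kappa\})\leq C\kappa^{1/4}+C\sum_{i\geq0}2^{-i}(i+1)^4\ve(\kappa_i),
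\]
and this tends to $0$ with $\kappa$.

\smallskip
\noindent\emph{Step 4: partners.}
By \eqref{small}, $\nu_r$ is carried by $\{v\leq Cr\}$. Together with Step 3, this shows that $\nu$ is carried by $\Sigma$. On $\{\delta_2\geq\kappa\}$ the measure $\nu_r$ is carried by $\{\delta_1\leq Cr/\kappa\}$, so its radial projection to $\de\D\times\D$ has density at most $C/\kappa$. The same holds for the other face. Hence $\nu$ is absolutely continuous on $\Sigma$, and the projected densities of $\overline\nu_M$ converge to that of $\nu$ weakly-$*$ in $L^\infty_{\rm loc}$. In particular, a compact subset $K$ of a face has $\nu(K)=0$ provided that, for all small $r$, no point of $\vp^{-1}(O_r)$ projects into $K$.

This applies to $K=P$, because $O_r$ misses the graphs $x=H(z,y)$. It also applies to every compact set $K$ of regular points on which the radial convergence $\Phi\to\Phi^*$ is uniform and for which $\Phi^*(K)\cap\Phi^*(P)=\emptyset$, because $O_r$ lies within distance $Cr$ of $\Phi^*(P)$.

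By Egorov's theorem, $\nu$-almost every point $p$ is therefore regular and satisfies $p\notin P$ and $\Phi^*(p)\in\Phi^*(P)$. Such a point has a partner. Since $\nu$ is nonzero and absolutely continuous, this contradicts Lemma \ref{partner}.
\end{proof}

\begin{remark}
The flat faces enter through \eqref{jac}, where the nonconstant boundary discs control the transverse derivative of $\vp$. We have no substitute for this on a strictly pseudoconvex linearization domain.
\end{remark}

\section{H\"older positive currents}
In this section we prove Theorems \ref{exponent} and \ref{example}. We first recall two results from smooth dynamics.

\medskip
\noindent\textbf{The largest exponent.}
Since $\int_X(T^n)^*\omega\wedge\omega$ is comparable to $\lambda^n$ for a K\"ahler form $\omega$, we have $\chi(T)\geq\frac12\log\lambda$. Since $T$ preserves $\Omega\wedge\overline\Omega$, we have $\chi(T^{-1})=\chi(T)$, and the exponents of an ergodic measure are $\pm\chi$ for some $\chi\geq0$.

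By \cite{Sch}, $\chi(T)$ is the supremum of $\chi$ over all ergodic measures. By \cite{WS}, the exponents of a hyperbolic ergodic measure of a smooth diffeomorphism are limits of exponents of hyperbolic periodic orbits. Hence \emph{$\chi(T)$ is the supremum of the exponents of the saddle periodic points.}

It follows that $\chi(T)$ is continuous in families. It is lower semicontinuous because saddles persist, and upper semicontinuous because, by subadditivity, it is an infimum of continuous functions.

\begin{proof}[Proof of Theorem \ref{exponent}]
It suffices to treat $\eta_+$. Choose a smooth form $\alpha\in[\eta_+]$ and write $\lambda^{-1}T^*\alpha=\alpha+dd^cf$ with $f$ smooth. Then
\[
\eta_+=\alpha+dd^c\sum_{n\geq0}\lambda^{-n}f\circ T^n.
\]
For $\kappa>\chi(T)$ the chain rule gives $\norm{f\circ T^n}_{C^j}\leq Ce^{j\kappa n}$ for $j=0,1,2$. By interpolation, $\norm{f\circ T^n}_{C^\gamma}\leq Ce^{\gamma\kappa n}$. So the series converges in $C^\gamma$ whenever $\gamma<\gamma(T)$.

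Conversely, let $p$ be a saddle with exponent $\chi$. Passing to an iterate does not change the ratio $(\log\lambda)/\chi$, so we may assume that $T$ fixes $p$ and each component of $N$. Parametrize the unstable manifold by $\psi:\C\to X$ with $T\psi(\zeta)=\psi(\Lambda\zeta)$, where $|\Lambda|=e^\chi$. The locally finite measures $m_\pm=\psi^*\eta_\pm$ satisfy
\[
m_\pm(\{|\zeta|<|\Lambda|r\})=\lambda^{\pm1}m_\pm(\{|\zeta|<r\}),
\]
which forces $m_-=0$. If $\psi(\C)\not\subset N$, then $m_+\neq0$ by Lemma \ref{brody}, and
\[
m_+(\{|\zeta|<r\})\geq c\,r^{(\log\lambda)/\chi}.
\]
On the other hand, the Laplacian of a $C^\gamma$ subharmonic function has mass at most $Cr^\gamma$ on a disc of radius $r$, as one sees by subtracting an affine function and integrating against a cutoff. So $C^\gamma$ potentials force $\gamma\leq(\log\lambda)/\chi$.

If instead $\psi(\C)$ lies in a component of $N$, then the second fixed point $p'$ on this rational curve is a saddle with the same exponent, and its unstable manifold is transverse to the curve. We replace $p$ by $p'$ and repeat. Since $N$ is a finite union of trees, we eventually reach the previous case. Taking the supremum of $\chi$ over all saddles proves (a).

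For (b), we have $N=\emptyset$. Applying the above to $T^{-1}$, we see that $\eta_-$ charges the stable manifold $W^s(p)$. We use the following equidistribution theorem (see \cite{Can,Can2}): if $\Delta$ is a holomorphic disc and $\sigma\geq0$ is a cutoff function on it, then $\lambda^{-n}(T^n)^*(\sigma[\Delta])$ converges to $\left(\int_\Delta\sigma\eta_-\right)\eta_+$. It shows that $W^s(p)$ meets every open set $O$ which meets the support of $\eta_+$.

Take a disc in $O$ transverse to $W^s(p)$, and $\ve>0$. By the inclination lemma, it contains discs $\Delta_n$ of diameter at most $Ce^{-n(\chi-\ve)}$ such that $T^n(\Delta_n)$ converges to $\psi(\D)$. The potentials are continuous, so $\eta_+$ has mass at least $c$ on $T^n(\Delta_n)$, hence at least $c\lambda^{-n}$ on $\Delta_n$. If the potentials are $C^\gamma$ on $O$, it follows that $\gamma(\chi-\ve)\leq\log\lambda$. This proves (b).

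For (c), recall that the exponent of $\mu$ is at least $\frac12\log\lambda$, with equality only if $\mu$ is absolutely continuous (Ledrappier--Young, see \cite[Section 3]{FT}). This happens only for Kummer examples \cite{CD,FT2}, so all other automorphisms have $\gamma(T)<2$.

In a Kummer example, $X$ is the minimal resolution of a singular quotient of a torus by a finite group of symplectic automorphisms. Near a point with nontrivial stabilizer, an iterate of $T$ lifts to a diagonal linear map in coordinates $(u_1,u_2)$ which commutes with the stabilizer. So the stabilizer is generated by $\mathrm{diag}(e^{2\pi i/m},e^{-2\pi i/m})$ for some $m\geq2$. If $u_1$ is the expanded coordinate, its exponent under $T$ is $\frac12\log\lambda$. The origin of the chart $(u_1^m,u_2/u_1^{m-1})$ of $X$ is then a saddle with exponent $\frac m2\log\lambda$, and so $\gamma(T)\leq1$.
\end{proof}

\medskip
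\noindent\textbf{A family of surfaces.}
Write the polynomial in \eqref{family} as $F=Px^2+Bxyz+Q$, with
\[
P(y,z)=1+y^2z^2+A(y^2+z^2),\qquad Q(y,z)=y^2+z^2+A(1+y^2z^2).
\]
Put $G(y,z)=-Byz/P(y,z)$. Then $T$ is the restriction of the birational map
\[
T(x,y,z)=(y,z,-x+G(y,z))
\]
of $\C^3$, which preserves $F$. It normalizes the group $\Gamma$ of order $16$ generated by changing the signs of two coordinates and by inverting two coordinates, and $\Gamma$ preserves each surface \eqref{family}.

Suppose that the surface is smooth and its three projections to $\PP^1\times\PP^1$ are finite. Then $T$ is an automorphism, and it acts on the three hyperplane classes by $h_1\mapsto h_2\mapsto h_3\mapsto-h_1+2h_2+2h_3$. The characteristic polynomial is $(t+1)(t^2-3t+1)$, so $\lambda=(3+\sqrt5)/2$.

The family contains Kummer surfaces. Let $E$ be an elliptic curve and $\wp:E\to\PP^1$ the quotient by $\pm1$. Choose the coordinate on $\PP^1$ so that the $2$-torsion points act by $x\mapsto\pm x^{\pm1}$, and put $k=\wp(0)$. Then $k\neq0,\infty$ and $k^4\neq1$. The map
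\[
(u_1,u_2)\mapsto(\wp(u_1),\wp(u_2),\wp(u_1+u_2))
\]
induces a finite birational morphism from $E^2/\pm1$ onto a surface $S$ of degree $(2,2,2)$. Both surfaces have trivial dualizing sheaf, so the conductor is trivial and this is an isomorphism. Thus $S$ has $16$ nodes, which form the $\Gamma$-orbit of $o=(k,k,k)$, and its three projections are finite.

The surface $S$ is preserved by $\Gamma$ and by permutations, and its equation restricts on $\{z=k\}$ to a nonzero multiple of $(x-y)^2$. So the equation is invariant under the generators which fix $z$, and by conjugation under all of them. It is therefore a linear combination of the three polynomials appearing in \eqref{family}. Restricting to $z=k$ shows that $S$ is the member with
\[
A=-k^2,\qquad B=-2(1-k^4)/k.
\]
On $S$, the map $T$ is induced by $(u_1,u_2)\mapsto(u_2,u_1+u_2)$. In particular, $g:=T^2$ satisfies $\norm{Dg}=\lambda<3$ for the flat metric on $S$.

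\medskip
\noindent\textbf{A cycle of period two.}
If $a+b=G(a,b)$, then $T$ exchanges $(a,b,a)$ and $(b,a,b)$. At these points $Dg$ has eigenvalues $1,\Lambda,\Lambda^{-1}$, and multiplying the two Jacobian matrices gives
\begin{equation}\label{trace}
\Lambda+\Lambda^{-1}=p+q+pq-1,\qquad p=\de_yG(a,b),\quad q=\de_zG(a,b).
\end{equation}
We use $s=(a,b)$ as a parameter, by requiring $F(\cdot,a,b)$ to have the roots $a$ and $b$. This means that
\[
A=\frac{ab(1+a^2b^2)-a^2-b^2}{1+a^2b^2-ab(a^2+b^2)},\qquad B=-\frac{(a+b)P(a,b)}{ab}.
\]
The cycle then lies on the corresponding surface $X_s$, and
\[
p=(a+b)\left(\frac1a-\frac{2a(b^2+A)}{P(a,b)}\right),
\]
while $q$ is obtained by exchanging $a$ and $b$. For $s_0=(k,k)$ we recover $S$.

On the diagonal $a=b$ we have $p=q=2$, so \eqref{trace} equals $7$ and $\Lambda=\lambda^2$. As $s\to0$ along a line, \eqref{trace} tends to $2(a+b)^2/(ab)-1$. So \eqref{trace} is a nonconstant rational function of $s$. By the open mapping theorem, there are parameters $s$ arbitrarily close to $s_0$, necessarily with $a\neq b$, for which the expanding eigenvalue $\Lambda_s$ is real and
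\begin{equation}\label{less}
6<\Lambda_s<\lambda^2.
\end{equation}

\begin{lemma}\label{rate}
If $s$ satisfies \eqref{less} and is close enough to $s_0$, then $X_s$ is smooth and $\chi(g)=\log\Lambda_s$ on $X_s$.
\end{lemma}
\begin{proof}
Near $o$, the points $(y,z,y)$ with $y+z=G(y,z)$ form a smooth curve of fixed points of $g$ in $\C^3$. Their stable and unstable curves depend holomorphically on the point and on $s$. We straighten them by coordinates $(\xi,\upsilon,\zeta)$, holomorphic in $s$, in which the fixed curve is the $\zeta$-axis and
\[
g=(\xi f_1,\ \upsilon f_2,\ \zeta+\xi\upsilon f_3),\qquad F=F_0(\zeta)+\xi\upsilon f_4 .
\]
The second formula holds because $F$ is constant on stable and unstable curves.

Since $o$ is a node of $S$, the function $f_4$ is a unit and $F_0$ has a double zero when $s=s_0$. For $a\neq b$, the two zeros $\zeta_\pm$ of $F_0$ are the two points of our cycle. They are simple, so $X_s$ is smooth near $o$, and by $\Gamma$-symmetry everywhere. We have $f_1(0,0,\zeta_\pm)=\Lambda_s$, and $\ve_s:=|\zeta_+-\zeta_-|\to0$ as $s\to s_0$.

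Let $V_0=\{|\xi|,|\upsilon|,|\zeta|<r\}$, with $r$ so small that $4\leq|f_1|,|f_2|^{-1}\leq8$ on the box ten times as large. Below, $C$ does not depend on $s$ or $n$. Let $x_0,\dots,x_n\in X_s\cap V_0$ be consecutive points of an orbit. Then $|\xi_j|\leq r4^{j-n}$ and $|\upsilon_j|\leq r4^{-j}$. From $F=0$ we deduce that each $\zeta_j$ lies within $C2^{-n}$ of $\zeta_+$ or $\zeta_-$.

Take a tangent vector to $X_s$ at $x_0$. Let $\alpha_j$ be the modulus of the $\xi$-component of its image at $x_j$, and $\beta_j$ the sum of the moduli of the other two components. With $e_j=C(2^{-j}+2^{j-n})$, differentiating $g$ gives
\[
\alpha_{j+1}\leq\Lambda_s(1+e_j)\alpha_j+C4^{j-n}\beta_j,\qquad\beta_{j+1}\leq(1+e_j)\beta_j+e_j\alpha_j.
\]
Hence $\alpha_j+2^{j-n}\beta_j$ grows at each step by a factor at most $\Lambda_s(1+Ce_j)$. Since $\sum e_j\leq C$,
\begin{equation}\label{stay}
\alpha_n+\beta_n\leq C\Lambda_s^n(\alpha_0+2^{-n}\beta_0).
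\end{equation}

Suppose moreover that $g^{-1}(x_0)\notin V_0$, that $n$ is large and that $s$ is close to $s_0$. Then $\xi_0$ and $\zeta_0$ are small, so $|\upsilon_0|\geq r/8$. Our vector is annihilated by $dF$, which gives
\[
\alpha_0\leq C(|F_0'(\zeta_0)|+|\xi_0|)\beta_0\leq C(\ve_s+2^{-n})\beta_0.
\]
In this case, therefore,
\begin{equation}\label{passage}
\norm{Dg^n|_{T_{x_0}X_s}}\leq C(\ve_s+2^{-n})\Lambda_s^n.
\end{equation}
By symmetry, \eqref{stay} and \eqref{passage} hold for orbit segments in $V=\Gamma V_0$.

Fix a Hermitian metric on the complement of the nodes of $S$ in $(\PP^1)^3$ which restricts to the flat metric on $S$. Call a maximal segment of an orbit inside $V$ a \emph{long visit} if it has more than $n_0$ points. The first point of a finite long visit, and the first point after it, lie in a fixed compact set away from the nodes. By \eqref{passage}, we can fix $n_0$ so large that, for $s$ close to $s_0$, the derivative of $g$ across a long visit of $m$ points has norm at most $\Lambda_s^m$ in our metric.

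The points which belong to no long visit stay a definite distance from the nodes, depending only on $n_0$. Taking $s$ still closer to $s_0$, we have $\norm{Dg}\leq3<\Lambda_s$ at all such points of $X_s$.

Any orbit segment consists of steps of this last kind, of complete long visits, and of at most two incomplete visits at its ends, to which \eqref{stay} applies. So $\norm{Dg^n}\leq C_s\Lambda_s^n$ for all $n$, in any fixed metric on $X_s$. The reverse inequality for $\chi(g)$ comes from the cycle itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Consider the parameters $s$ for which the formulas above are defined and $X_s$ is smooth with finite projections. They form a Zariski open subset of $\C^2$, which is nonempty by Lemma \ref{rate}, and hence connected. On this set $\lambda$ is constant and $\gamma(T)$ is continuous.

By Lemma \ref{rate} and \eqref{less}, it contains a point where
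\[
\gamma_0:=\gamma(T)=\frac{2\log\lambda}{\log\Lambda_s}>1.
\]
The nonconstant rational function \eqref{trace} is unbounded on this set. So $\chi(T)$ is unbounded, and $\gamma(T)$ takes arbitrarily small values. By continuity it takes every value in $(0,\gamma_0]$. The last assertion follows from Theorem \ref{exponent} (a).
\end{proof}

\end{document}
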